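\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\wick}{{:}\!\exp\!{:}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Exact rate of the Feynman-Kac approximation for PAM]{Exact convergence rate of the discrete Feynman-Kac approximation for the parabolic Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

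\begin{abstract}
We determine the strong error of the random walk Feynman-Kac scheme of Xia and Zheng for the one-dimensional parabolic Anderson model of Skorokhod type, started from a flat or a delta initial condition. The noise is a fractional Brownian sheet with arbitrary Hurst parameters $H,H_*\in(0,1)$ in time and space. We show that the chaos series of the solution converges exactly when $2H+H_*>\frac54$, which confirms a conjecture of Liu, Hu and Wang. In this entire range, the linearly interpolated scheme with time step $h$ has $L^p(\Omega)$ error of exact order
\[
h^{\frac12\min\{4H+2H_*-\frac52,\ 2H+H_*-1,\ H_*+\frac12\}},
\]
with an additional factor $\sqrt{\log(1/h)}$ when $H=\frac34$. No method that observes the noise on the same spatial grid has a smaller order of error.
\end{abstract}

\maketitle

\section{Introduction}

The parabolic Anderson model describes diffusion in a random potential. We study its one-dimensional Skorokhod version,
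\begin{align}\label{pam}\tag{PAM}
\frac{\partial}{\partial t}u=\frac12\Delta u+u\diamond\dot W,
\end{align}
where $\diamond$ is the Wick product and $W$ is a fractional Brownian sheet with Hurst parameters $H\in(0,1)$ in time and $H_*\in(0,1)$ in space. Iteration of the mild equation produces a Wiener chaos series, recalled in Subsection \ref{ss_chaos}. We call \eqref{pam} \emph{solvable} if this series converges in $L^2(\Omega)$, and we call its sum the solution. For $H\ge\frac12$ this is the usual criterion for a unique square integrable Skorokhod solution (cf. \cite{CH,LHW}). For $H<\frac12$ we take it as the definition.

For space-time white noise, lattice schemes have strong order $\frac14$ in the time step \cite{Gy}, and Davie and Gaines \cite{DG} showed that this order cannot be improved using cell averages of the noise. Discretisations with rough additive noise were studied in \cite{CHL,DM}. For \eqref{pam}, Xia and Zheng \cite{XZ} obtained a positive scheme by putting a simple random walk into the Feynman-Kac formula. Assuming $H,H_*\ge\frac12$, they bounded its squared $L^p(\Omega)$ error by
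\begin{align}\label{eq_xz}
C_\epsilon\,h^{(2H+H_*-1)\wedge1-\epsilon},
\end{align}
and they asked about the removal of $\epsilon$ and about rough noises. More recently, Deya \cite{De} proved strong convergence of a differently normalised polymer to the renormalised Stratonovich solution, for $H>\frac12$, $H_*\ge\frac12$ and $2H+H_*<2$.

Our aim is to find the exact rate whenever there is a solution to approximate. The range of solvability was itself only partly known. Following \cite{HN}, X.~Chen \cite{C19,C20} obtained the sufficient conditions
\[
H+H_*>\tfrac34\ \ (H_*<\tfrac12\le H),\qquad 4H+H_*>2\ \ (H<\tfrac12\le H_*),\qquad 2H+H_*>\tfrac54\ \ (H,H_*<\tfrac12).
\]
For $H\ge\frac12$, Z.-Q.~Chen and Hu \cite{CH} showed that $2H+H_*>\frac54$ is necessary. Liu, Hu and Wang \cite{LHW} proved that it is then sufficient if $H_*>\frac1{20}$ or $H<\frac35$, and conjectured that this restriction can be dropped. Our first result proves their conjecture and covers $H<\frac12$ as well.

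\begin{theorem}\label{thm_solv}
Let $H,H_*\in(0,1)$ and $(t,x)\in\bR_{>0}\times\bR$. With a flat or a delta initial condition, the chaos series of $u(t,x)$ converges in $L^2(\Omega)$ if and only if $2H+H_*>\frac54$. In that case $u(t,x)\in L^p(\Omega)$ for all $p<\infty$.
\end{theorem}

\subsection{Discrete Feynman-Kac approximation}

We recall the scheme of \cite{XZ}. Let $S$ be a simple random walk independent of $W$, let $h>0$, and put
\begin{gather*}
W_h(i,n)\coloneqq\frac1{2\sqrt h}W\big([(i-1)h,ih)\times[2n\sqrt h,2(n+1)\sqrt h)\big),\\
Z_h(m,n)\coloneqq\sum_{i=1}^mW_h\big(i,\lfloor S_{m+1-i}/2\rfloor+n\big).
\end{gather*}
With $\wick(Z)\coloneqq\exp(Z-\frac12\operatorname{Var}^WZ)$, the approximation for a flat initial condition is
\[
u_h(m,n)\coloneqq\bE^S\big[\wick(Z_h(m,n))\big].
\]
We attach this value to the node
\[
x_n\coloneqq(2n+\tfrac12)\sqrt h,
\]
and let $U_h(t,\cdot)$ be the piecewise linear function with $U_h(t,x_n)=u_h(\lfloor t/h\rfloor,n)$. Thus $U_h$ is positive, and at the nodes it is exactly the scheme of \cite{XZ}. It is measurable with respect to
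\[
\cG_h\coloneqq\sigma\{W(s,2n\sqrt h)\colon s\ge0,\ n\in\bZ\}.
\]
Define
\[
\theta\coloneqq2H+H_*-1,\qquad\rho\coloneqq\min\big\{2\theta-\tfrac12,\ \theta,\ H_*+\tfrac12\big\},
\]
so that the solvability condition reads $\theta>\frac14$. For $h\in(0,1]$, let
\[
r(h)\coloneqq\begin{cases}h^\rho,&H\ne\frac34,\\ h^\rho\log(e/h),&H=\frac34.\end{cases}
\]

The next theorem is our main result. Its counterpart for a delta initial condition is Theorem \ref{thm_delta}.

\begin{theorem}\label{thm_flat}
Let $H,H_*\in(0,1)$ satisfy $2H+H_*>\frac54$, and let $u$ solve \eqref{pam} with $u(0,\cdot)\equiv1$. For $t>0$ and $p\ge2$ there are $c,C,h_0>0$ such that, for all $x\in\bR$ and $h\le h_0$,
\begin{align}\label{eq_main}
c\,r(h)\le\inf_{Z\in L^2(\cG_h)}\|Z-u(t,x)\|_{L^2(\Omega)}^2\le\|U_h(t,x)-u(t,x)\|_{L^p(\Omega)}^2\le C\,r(h).
\end{align}
\end{theorem}

There are three regimes. When $\frac14<\theta<\frac12$, we have $\rho=2\theta-\frac12$, and the lower bound comes from pairs of high frequencies that nearly cancel in the second chaos. When $\theta\ge\frac12$ and $H\le\frac34$, we have $\rho=\theta$, which reflects the singularity of the heat kernel. When $H>\frac34$, we have $\rho=H_*+\frac12$, which reflects the aliasing of low frequencies by the grid.

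In the range of \cite{XZ}, the exponent $\rho$ is at least $\theta\wedge1$. It is larger than $1$ when $\theta>1$ and $H_*>\frac12$, so the cap at $1$ in \eqref{eq_xz} is not a limitation of the scheme. Without interpolation, as in \cite{XZ}, we obtain the following.

\begin{corollary}\label{cor_near}
Under the assumptions of Theorem \ref{thm_flat},
\[
\big\|u_h\big(\lfloor t/h\rfloor,\lfloor x/\sqrt{4h}\rfloor\big)-u(t,x)\big\|_{L^p(\Omega)}^2\lesssim\begin{cases}r(h),&\rho<1,\\ h\log^2(e/h),&\rho=1,\\ h,&\rho>1.\end{cases}
\]
\end{corollary}

As in \cite{XZ}, the proof compares chaos expansions. We first obtain the sharp rate in each chaos, with no control on how the constant depends on the order. We then cut the time interval into blocks and use scaling to show that the best constants obey a recursion, which forces them to decay faster than any exponential. This second step is related to Lyons' extension theorem for multiplicative functionals \cite{Ly} and to the subadditivity arguments of X.~Chen \cite{C19}. The reduction of the lower bound to a conditional expectation follows \cite{DG}.

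\subsection{Prospects for future work}
We do not identify a limiting constant or a limit law for the normalised error, and we work in one space dimension only. Theorem \ref{thm_flat} also concerns accuracy only: evaluating the scheme efficiently when $H\neq\frac12$ is a separate problem.

\subsection{Organisation of the paper}
Section \ref{sec_pre} collects notation and three lemmas. Sections \ref{sec_flat} and \ref{sec_delta} prove solvability and the upper bounds for flat and delta initial conditions. Section \ref{sec_lower} proves the lower bounds and the necessity part of Theorem \ref{thm_solv}. Section \ref{sec_poly} gives a consequence for directed polymers.

\section{Preliminaries}\label{sec_pre}

\subsection{Notation}
We write $\widehat\phi(\xi)=\int e^{i\xi y}\phi(y)dy$, $\langle\xi\rangle=(1+\xi^2)^{1/2}$ and $\sinc\xi=\xi^{-1}\sin\xi$. Throughout,
\[
P\coloneqq\pi/\sqrt h.
\]
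For $Q\in\{P,\infty\}$, let $\bT_Q=[-Q/2,Q/2]$ and $|\xi|_Q=\dist(\xi,Q\bZ)$, with $\bT_\infty=\bR$ and $|\xi|_\infty=|\xi|$. Constants implicit in $\lesssim$ never depend on $h$ or on the frequency variables. We set $r(h)=1$ for $h>1$.

\subsection{Multiple integrals and chaos expansion}\label{ss_chaos}
Let $c_H=\Gamma(2H+1)\sin(\pi H)/(2\pi)$. For functions of $k$ time variables, put
\[
\|\phi\|_\cH^2\coloneqq c_H^k\int|\widehat\phi(\lambda)|^2\prod_j|\lambda_j|^{1-2H}d\lambda,\qquad
\|\psi\|_{\cH'}^2\coloneqq\int|\widehat\psi(\lambda)|^2\prod_j|\lambda_j|^{2H-1}d\lambda.
\]
Then
\begin{align}\label{eq_dual}
\Big|\int\phi\psi\Big|\le C_k\|\phi\|_\cH\|\psi\|_{\cH'}.
\end{align}
Off the diagonal, the temporal covariance is $H(2H-1)|s-s'|^{2H-2}$. For $H\ge\frac12$ the covariance is a positive measure, so that
\begin{align}\label{eq_pos}
|\phi|\le\psi\quad\Longrightarrow\quad\|\phi\|_\cH\le\|\psi\|_\cH\qquad(H\ge\tfrac12).
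\end{align}

We describe a kernel of order $k$ by its spatial Fourier transform $f_k(s,\xi)$, where $s,\xi\in\bR^k$. Its norm in the Hilbert space of the noise is
\[
\|f_k\|^2=\int\|f_k(\cdot,\xi)\|_\cH^2\,\mu(d\xi),\qquad\mu(d\xi)=\prod_jc_{H_*}|\xi_j|^{1-2H_*}d\xi_j.
\]
For a sequence $f=(f_k)_{k\ge0}$ and $y>0$, let
\[
\cN_y(f)\coloneqq\sum_{k\ge0}\frac{y^k}{k!}\|f_k\|^2.
\]
A random variable $Z$ \emph{has kernels $f$} if $Z=\sum_kI_k(f_k)/k!$ with symmetric $f_k$. We use three standard facts (cf. \cite[Chapters 3--5]{Ja}).
\begin{itemize}
\item $\bE Z^2=\cN_1(f)$, and $\|Z\|_{L^p(\Omega)}^2\le\cN_{p-1}(f)$ for $p\ge2$.
\item $\wick(W(\phi))$ has kernels $\phi^{\otimes k}$.
\item Conditioning on $\{W(\phi)\colon\phi\in\mathfrak V\}$, for a closed subspace $\mathfrak V$, projects $f_k$ orthogonally onto $\mathfrak V^{\otimes k}$.
\end{itemize}

Fix $t>0$ and measure time backwards from $t$, which preserves norms. Let $B$ be a standard Brownian motion and $p_t$ the heat kernel. The chaos series of $u(t,x)$ has the following kernels, supported in $s\in[0,t]^k$:
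\begin{align}
f_k(s,\xi)&=\bE\,e^{i\sum_j\xi_j(x+B_{s_j})}&&\text{if }u(0,\cdot)\equiv1,\label{eq_fflat}\\
f_k(s,\xi)&=p_t(x-z)\,\bE\big[e^{i\sum_j\xi_j(x+B_{s_j})}\,\big|\,x+B_t=z\big]&&\text{if }u(0,\cdot)=\delta_z.\label{eq_fdelta}
\end{align}
These are the Fourier transforms of the usual products of heat kernels.

\subsection{Technical lemmas}
For $J\subseteq\{1,\dots,k\}$, let $\Delta_J=\prod_{j\in J}\Delta_j$, where $\Delta_j\phi$ is the increment of $\phi$ when $s_j$ is replaced by $s_j'$.

\begin{lemma}\label{lmm_slob}
If $H<\frac12$ and $\phi$ vanishes outside $[0,1]^k$, then
\[
\|\phi\|_\cH^2\le C_k\sum_J\int_{[0,1]^k}ds\int_{[0,1]^J}ds'\,|\Delta_J\phi|^2\prod_{j\in J}|s_j-s_j'|^{2H-2}.
\]
\end{lemma}

\begin{proof}
For $k=1$, this says that extension by zero is bounded from the Sobolev space of order $\frac12-H$ on $(0,1)$ to that on $\bR$; see \cite[Chapter 1, Theorem 11.4]{LM}. The general case follows by taking tensor powers of this operator.
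\end{proof}

\begin{lemma}\label{lmm_block}
Let $I_i=[\frac{i-1}N,\frac iN]$. There is $\kappa_N\le CN^{(2H-1)\vee0}$ with the following property. For every $k$, if $\phi_\iota$ is supported in $I_{\iota_1}\times\dots\times I_{\iota_k}$ for each $\iota\in\{1,\dots,N\}^k$, then
\[
\Big\|\sum_\iota\phi_\iota\Big\|_\cH^2\le\kappa_N^k\sum_\iota\|\phi_\iota\|_\cH^2.
\]
\end{lemma}

\begin{proof}
The claim for $k=1$ bounds the norm of the summation operator, and the general case is its $k$-th tensor power. So let $k=1$, and rescale the blocks to unit length. For $|i-j|\ge2$, multiply the covariance by a smooth cutoff equal to one near $I_i\times I_j$ and supported within distance $\frac14$ of it. Every derivative of the product is $O(|2H-1||i-j|^{2H-2})$, and hence so is its $\cH'$ norm. By \eqref{eq_dual},
\[
|\langle\phi_i,\phi_j\rangle_\cH|\le C|2H-1||i-j|^{2H-2}\|\phi_i\|_\cH\|\phi_j\|_\cH.
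\]
Using Cauchy-Schwarz for $|i-j|\le1$, we may take $\kappa_N=3+2C|2H-1|\sum_{d=2}^Nd^{2H-2}$.
\end{proof}

\begin{lemma}\label{lmm_seq}
Suppose that $\alpha_k\in[0,\infty)$ and that, for some $C>0$, $N\ge2$ and $q\in(0,1)$,
\[
\alpha_k\le Cq^k\sum_{k_1+\dots+k_N=k}\alpha_{k_1}\cdots\alpha_{k_N},\qquad k\ge0.
\]
Then $\sum_k\alpha_ky^k<\infty$ for every $y>0$.
\end{lemma}

\begin{proof}
The terms with some $k_i=k$ contribute $CN\alpha_0^{N-1}q^k\alpha_k$. For $k$ larger than some $k_0$ this is at most $\alpha_k/2$, and can be absorbed on the left. Each remaining term has at least two positive indices, and all its indices are less than $k$. Thus $T_n=\sum_{k=1}^n\alpha_ky^k$ satisfies
\[
T_n\le T_{k_0}+C'T_{n-1}^2\qquad\text{whenever }T_{n-1}\le1.
\]
For small $y$, induction gives $T_n\le2T_{k_0}$ for all $n$. So $A(y)=\sum_k\alpha_ky^k$ has a positive radius of convergence. Since $A(y)\le CA(qy)^N$, that radius is infinite.
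\end{proof}

\section{\eqref{pam} with flat initial condition}\label{sec_flat}

In this section and the next, $\theta>\frac14$. We need a family of discrete kernels that is stable under translation, scaling and reversal of time.

A \emph{clock} of mesh $h$ is a function $\nu(s)=\lceil s/h+\vartheta\rceil$ or $\nu(s)=\lfloor s/h+\vartheta\rfloor$, with $\vartheta\in\bR$. Taking $S$ two-sided, put
\[
X_s=\sqrt h\,S_{\nu(s)},\qquad\varepsilon(s)=(-1)^{\nu(s)},\qquad Y_s=X_s+\tfrac12\sqrt h\,\varepsilon(s).
\]
For $I=[t_0,t_1]$ and $\eta\in\bR$, define kernels supported in $s\in I^k$ by
\begin{align*}
F_k^I(\eta;s,\xi)&\coloneqq\bE\exp\Big(i\eta(B_{t_1}-B_{t_0})+i\sum_j\xi_j(B_{s_j}-B_{t_0})\Big),\\
G_k^I(\eta;s,\xi)&\coloneqq\prod_j\sinc(\sqrt h\xi_j)\ \bE\exp\Big(i\eta(X_{t_1}-X_{t_0})+i\sum_j\xi_j(Y_{s_j}-X_{t_0})\Big).
\end{align*}
We always write $\eta'=\eta+\sum_j\xi_j$. Finally, let
\[
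\beta\coloneqq\min\big\{H+\tfrac\theta2,\ H_*+\tfrac12\big\},\qquad w_h(\eta)\coloneqq r(h)+(1\wedge h\eta^2)^\beta.
\]
Since $\theta<2H$, we have $\beta<2H$. Moreover, $\beta>\rho$ if $H<\frac34$, and $\beta=\rho$ if $H\ge\frac34$.

\begin{proposition}\label{prop_main}
Let $\ell,y>0$ and $I=[0,\ell]$. Uniformly in $h\in(0,1]$ and in the clock,
\begin{gather}
\cN_y\big(G^I(0)-F^I(0)\big)+\cN_y\big(w_h(\eta')^{\frac12}F^I(0)\big)\lesssim r(h),\label{eq_p1}\\
\int_\bR\Big[\cN_y\big(\1_{\bT_P}(\eta)G^I(\eta)-F^I(\eta)\big)+\cN_y\big(w_h(\eta')^{\frac12}F^I(\eta)\big)\Big]d\eta\lesssim r(h).\label{eq_p2}
\end{gather}
\end{proposition}

We first derive the results for a flat initial condition. The proposition is proved in Subsections \ref{ss_fixed} and \ref{ss_sum}.

\begin{proof}[Proof of solvability and of the upper bound in Theorem \ref{thm_flat}]
Let $I=[0,t]$. The kernels \eqref{eq_fflat} are $e^{ix\eta'}F^I_k(0)$. As $w_h\ge r(h)$, inequality \eqref{eq_p1} shows that $\cN_y(F^I(0))$ is finite for all $y$. This gives solvability and all moments. It also shows that $\cN_y(G^I(0))$ is bounded in $h$.

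Let $m=\lfloor t/h\rfloor$, $\delta=t-mh$ and $\nu(s)=\lceil(s-\delta)/h\rceil$. Since
\[
2\lfloor S_j/2\rfloor+1=S_j+\tfrac12+\tfrac12(-1)^j,
\]
the cell used by $Z_h(m,n)$ at reversed time $s\in(\delta,t]$ has centre $x_n+Y_s$. Hence $u_h(m,n)$ has kernels $g_k=\bE^S\phi^{\otimes k}$, where
\[
\phi(s,\xi)=\1_{(\delta,t]}(s)\sinc(\sqrt h\xi)e^{i\xi(x_n+Y_s)}.
\]
Let $\phi_0$ be the same function with $[0,\delta]$ in place of $(\delta,t]$. It is deterministic, $\|\phi_0\|^2\le h^\theta$, and
\[
g_k'\coloneqq\bE^S(\phi_0+\phi)^{\otimes k}=e^{ix_n\eta'}G_k^I(0).
\]
Expanding $((\phi_0+\phi)-\phi_0)^{\otimes k}$ gives $\|g_k-g_k'\|\le\sum_{j\ge1}\binom kj\|\phi_0\|^j\|g'_{k-j}\|$. By Cauchy-Schwarz,
\begin{align}\label{eq_sliver}
\cN_y(g-g')\le\big(e^{2y\|\phi_0\|^2}-1\big)\cN_{2y}(g')\lesssim h^\theta\le r(h).
\end{align}
Together with \eqref{eq_p1}, this proves the upper bound at every node.

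If $x=(1-a)x_n+ax_{n+1}$ with $a\in[0,1]$, then
\begin{align}\label{eq_interp}
\big|(1-a)e^{ix_n\eta'}+ae^{ix_{n+1}\eta'}-e^{ix\eta'}\big|^2\le4(1\wedge h\eta'^2)^2\le4w_h(\eta').
\end{align}
So the second term in \eqref{eq_p1} controls the error made by interpolating $u(t,\cdot)$. Taking $y=p-1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_near}]
Let $\mathfrak m$ be the finite measure on $\bR$ given by $\mathfrak m(A)=\cN_{p-1}(\1_A(\eta')F^{[0,t]}(0))$. Applying \eqref{eq_p1} with mesh $v$ gives $\mathfrak m\{|\eta'|\ge v^{-1/2}\}\lesssim r(v)$ for $v\le1$. For $|x-x_n|\le2\sqrt h$, it follows that
\[
\|u(t,x)-u(t,x_n)\|_{L^p(\Omega)}^2\le4\int(1\wedge h\eta'^2)\,d\mathfrak m\lesssim h+h\int_h^1r(v)v^{-2}dv.
\]
It remains to add the error at the node.
\end{proof}

\subsection{Chaoses of fixed order}\label{ss_fixed}
Here $I=[0,1]$ and $h\le1$. The order $k\ge0$ is fixed, and constants may depend on it in any way. They do not depend on the clock. Let $\widetilde G_k$ denote $G_k$ without the $\sinc$ factors, and put
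\begin{gather*}
\zeta(v)=\eta+\sum_j\xi_j\1_{\{v<s_j\}},\qquad M=1+\Big(|\eta|+\sum_j|\xi_j|\Big)^2,\\
K_Q(\eta;s,\xi)=\1_{[0,1]^k}(s)\exp\Big(-\frac14\int_0^1|\zeta(v)|_Q^2dv\Big),\qquad Q\in\{P,\infty\}.
\end{gather*}
The time norms will be dominated by
\[
\Psi_Q(\eta,\xi)\coloneqq\begin{cases}\|K_Q(\eta;\cdot,\xi)\|_\cH^2,&H\ge\frac12,\\[2pt] \prod_j\langle|\xi_j|_Q\rangle^{2-4H}\,\|K_Q(\eta;\cdot,\xi)\|_{L^2}^2,&H<\frac12.\end{cases}
\]
For a nonnegative function $\Theta$ of $\eta$, write $[\Theta]\coloneqq\sup_\eta\Theta(\eta)+\int_\bR\Theta(\eta)d\eta$.

\begin{lemma}\label{lmm_time}
For all $\eta$ and $\xi$,
\begin{align}\label{eq_t1}
\|F_k(\eta;\cdot,\xi)\|_\cH^2\lesssim\Psi_\infty,\qquad\|\widetilde G_k(\eta;\cdot,\xi)\|_\cH^2\lesssim\Psi_P.
\end{align}
If $hM\le1$, then also
\begin{align}\label{eq_t2}
\|(G_k-F_k)(\eta;\cdot,\xi)\|_\cH^2\lesssim(hM)^\beta\Psi_\infty.
\end{align}
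\end{lemma}

\begin{lemma}\label{lmm_freq}
For $Q\in\{P,\infty\}$,
\[
\Big[\1_{\bT_Q}(\eta)\int_{\bT_Q^k}(1\wedge hM)^\beta\,\Psi_Q(\eta,\xi)\,\mu(d\xi)\Big]\lesssim r(h).
\]
In particular, taking $h=1$, we have $[\int\Psi_\infty d\mu]<\infty$.
\end{lemma}

These two lemmas give the sharp rate in each chaos.

\begin{lemma}\label{lmm_fixed}
We have
\[
\Big[\|\1_{\bT_P}(\eta)G_k(\eta)-F_k(\eta)\|^2+\|w_h(\eta')^{\frac12}F_k(\eta)\|^2\Big]\lesssim r(h).
\]
\end{lemma}

\begin{proof}
The second term is handled by \eqref{eq_t1} and Lemma \ref{lmm_freq}, because $w_h(\eta')\le r(h)+(1\wedge hM)^\beta$. In the first term, the region $hM\le1$ is handled by \eqref{eq_t2}, and the contribution of $F_k$ on $hM>1$ by \eqref{eq_t1}.

There remains the contribution of $G_k$ on $hM>1$, with $\eta\in\bT_P$. Write the frequencies as $\xi_j+n_jP$, with $\xi_j\in\bT_P$ and $n_j\in\bZ$. The function $\Psi_P$ does not depend on the $n_j$, and
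\[
\sum_{n\ne0}\sinc^2(\sqrt h\xi_j+n\pi)\,|\xi_j+nP|^{1-2H_*}\le\xi_j^2\sum_{n\ne0}|\xi_j+nP|^{-1-2H_*}\lesssim(h\xi_j^2)^{H_*+\frac12}|\xi_j|^{1-2H_*}.
\]
This contribution is therefore at most a constant times
\[
\int_{\bT_P^k}\Big(\1_{\{hM>1\}}+\sum_j(h\xi_j^2)^{H_*+\frac12}\Big)\Psi_P\,d\mu\lesssim\int_{\bT_P^k}(1\wedge hM)^\beta\Psi_P\,d\mu,
\]
and Lemma \ref{lmm_freq} applies again.
\end{proof}

We now prove Lemmas \ref{lmm_time} and \ref{lmm_freq}.

\begin{proof}[Proof of Lemma \ref{lmm_time}]
Let $\mathcal E=\int_0^1\zeta(v)^2dv$. For almost every $s\in[0,1]^k$,
\begin{align}\label{eq_expl}
F_k=e^{-\mathcal E/2},\qquad\widetilde G_k=\prod_je^{\frac i2\sqrt h\,\xi_j\varepsilon(s_j)}\prod_v\cos\big(\sqrt h\,\zeta(v)\big),
\end{align}
where $v$ runs through the jump times of the clock that contribute to $X_1-X_0$. These are spaced by $h$, and $\zeta$ has at most $k$ jumps. So for any function $\varphi$,
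\begin{align}\label{eq_riem}
\Big|h\sum_v\varphi(\zeta(v))-\int_0^1\varphi(\zeta(v))dv\Big|\le(k+1)h\sup_v|\varphi(\zeta(v))|.
\end{align}
The identity $|\cos(x+iy)|^2=\cos^2x+\sinh^2y$, together with $|\cos x|\le e^{-\frac12\dist(x,\pi\bZ)^2}$, gives
\begin{align}\label{eq_cos}
|\cos(x+z)|\le\exp\big(-\tfrac14\dist(x,\pi\bZ)^2+C|z|^2\big),\qquad x\in\bR,\ z\in\mathbb C.
\end{align}
Since $h|\zeta|_P^2\le\pi^2/4$, we obtain $|\widetilde G_k|\lesssim K_P$. Also $F_k\le K_\infty$. By \eqref{eq_pos}, this proves \eqref{eq_t1} for $H\ge\frac12$.

\smallskip
\emph{Step 1: inequality \eqref{eq_t1} for $H<\frac12$.} The variables $Y_s-X_0$ take their values in a single coset of $2\sqrt h\bZ$. Adding $P$ to $\xi_j$ therefore multiplies $\widetilde G_k$ by a constant of modulus one, and we may assume $|\xi_j|\le P/2$.

Apply Lemma \ref{lmm_slob}, and split each integration over $s_j'$ according to whether $|s_j-s_j'|$ exceeds $\langle\xi_j\rangle^{-2}$. If it does, bound the increment by its two terms, which are symmetric in $s_j$ and $s_j'$, and integrate out the unused variable. This produces a factor $C\langle\xi_j\rangle^{2-4H}$. It thus suffices to treat $\Delta_J\widetilde G_k$ with $|s_j-s_j'|\le\langle\xi_j\rangle^{-2}$ for all $j\in J$.

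In this case
\[
\sigma_j^2\coloneqq h\xi_j^2|\nu(s_j)-\nu(s_j')|\le1+\pi^2/4.
\]
We claim that
\begin{align}\label{eq_mixed}
|\Delta_J\widetilde G_k|\lesssim K_P(\eta;s,\xi)\prod_{j\in J}\sigma_j.
\end{align}
If some $\sigma_j$ vanishes, so does the left side. Otherwise, write $\widetilde G_k(\eta;s,\xi)=\bE e^{iU}$, and consider the entire function
\[
\Phi(z)=\bE\exp\Big(iU+i\sum_{j\in J}z_j\xi_j(Y_{s_j'}-Y_{s_j})\Big).
\]
As in \eqref{eq_expl}, it is a product $\prod_v\cos(\sqrt h\zeta(v)+b_v(z))$ times a factor of modulus at most $\exp(\sum_j|z_j|\sigma_j)$. Here $\sum_v|b_v(z)|^2\le k\sum_j|z_j|^2\sigma_j^2$. By \eqref{eq_riem} and \eqref{eq_cos}, $|\Phi|\lesssim K_P$ on the polydisc $|z_j|\le1+1/\sigma_j$. Since $\Delta_J\widetilde G_k=\int_{[0,1]^J}\partial_J\Phi(z)dz$, Cauchy's estimate proves \eqref{eq_mixed}.

Let $d(s)$ be the distance from $s$ to the set of jump times of the clock. The quantity $h|\nu(s)-\nu(s')|$ is at most $2|s-s'|$ if $|s-s'|\ge h$, and at most $h\1_{\{|s-s'|\ge d(s)\}}$ otherwise. Hence
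\begin{align*}
\int_{|s_j-s_j'|\le\langle\xi_j\rangle^{-2}}\sigma_j^2|s_j-s_j'|^{2H-2}ds_j'&\lesssim\xi_j^2\langle\xi_j\rangle^{-4H}+h\xi_j^2d(s_j)^{2H-1}\\
&\lesssim\langle\xi_j\rangle^{2-4H}\big(h/d(s_j)\big)^{1-2H}.
\end{align*}
The function $(h/d)^{1-2H}$ has bounded mean on intervals of length comparable to $h$. Moreover, $K_P$ changes by a bounded factor when the $s_j$ move by at most $h$ within $[0,1]$. Integrating in $s$ gives the bound for $\widetilde G_k$.

For $F_k$, repeat the argument with $\sigma_j^2=\xi_j^2|s_j-s_j'|$, using $|e^{-(x+z)^2/2}|\le e^{-x^2/4+|z|^2/2}$ in place of \eqref{eq_cos}. The terms involving $d$ are then absent.

\smallskip
\emph{Step 2: a pointwise expansion.} From now on $hM\le1$. Then $\sqrt h|\zeta|\le1$ and $\sqrt h|\xi_j|\le1$, so $K_P=K_\infty$ and $\Psi_P=\Psi_\infty$. By \eqref{eq_riem} and $\log\cos x=-x^2/2+O(x^4)$,
\[
\log\prod_v\cos(\sqrt h\zeta(v))=-\tfrac12\mathcal E+O\big(hM(1+\mathcal E)\big).
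\]
The product of cosines is also $O(e^{-\mathcal E/2})$. It therefore differs from $F_k$ by $O(hM(1+\mathcal E)e^{-\mathcal E/2})$. Expanding the other factors, we get
\begin{align}\label{eq_point}
G_k-F_k=\frac i2\sqrt h\sum_j\xi_j\varepsilon(s_j)F_k+O(hMK_\infty).
\end{align}

\emph{Step 3: inequality \eqref{eq_t2} for $H<\frac12$.} By \eqref{eq_point}, $\|G_k-F_k\|_{L^2}^2\lesssim hM\|K_\infty\|_{L^2}^2$. Since $0<\beta<2H$, there is $H'\in(0,H)$ with $1-2H=(1-\beta)(1-2H')$. Step 1 holds with $H'$ in place of $H$, and bounds the corresponding squared norm of $G_k-F_k$ by $C\prod_j\langle\xi_j\rangle^{2-4H'}\|K_\infty\|_{L^2}^2$. H\"older's inequality in the variable $\lambda$, with weights $\beta$ and $1-\beta$, yields \eqref{eq_t2}.

\smallskip
\emph{Step 4: inequality \eqref{eq_t2} for $H\ge\frac12$.} The remainder in \eqref{eq_point} is controlled by \eqref{eq_pos}. Since $h\xi_j^2\le hM$ and $\beta<2H$, it suffices to prove
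\begin{align}\label{eq_alt}
\|\varepsilon(s_j)F_k\|_\cH^2\lesssim(hM)^{2H-1}\|F_k\|_\cH^2.
\end{align}
This is trivial for $H=\frac12$, so let $H>\frac12$. Regard $F_k$ as a function $\phi$ of $s_j$ with values in the Hilbert space of the other time variables. Since $\varepsilon(\cdot+h)=-\varepsilon$,
\[
2\varepsilon\phi=\big(\varepsilon\phi-(\varepsilon\phi)(\cdot+h)\big)+\varepsilon\big(\phi-\phi(\cdot+h)\big).
\]
The first term has squared norm $O(h^{2H-1}\|\phi\|_{L^2}^2)$, because $|1-e^{ih\lambda}|^2|\lambda|^{1-2H}\lesssim h^{2H-1}$. The parts of the second term on $[-h,0]$ and $[1-h,1]$ obey the same bound, by the Schur test. On $[0,1-h]$ the second term is pointwise $O(hM\phi)$, since $|\partial_{s_j}\log F_k|\le M$. This derivative bound and the positivity of $F_k$ also give
\[
\|\phi\|_\cH^2\gtrsim\iint_{|s-s'|\le1/M}|s-s'|^{2H-2}\langle\phi(s),\phi(s')\rangle\,ds\,ds'\gtrsim M^{1-2H}\|\phi\|_{L^2}^2.
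\]
Combining these estimates proves \eqref{eq_alt}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lmm_freq}]
If $H<\frac34$, put $a=a'=2H-1$. If $H\ge\frac34$, fix $\kappa\in(0,H_*/5)$ and put
\[
a=(2H-1)\wedge(\tfrac12+\kappa),\qquad a'=\tfrac12-2\kappa.
\]
In both cases $a'\le a\le2H-1$ and $a+a'<1$. The number
\[
\rho_0\coloneqq\min\big\{H_*+a,\ 2(H_*+a')-\tfrac12\big\}
\]
equals $\rho$ if $H\le\frac34$, and exceeds $\rho$ if $H>\frac34$. We will prove that, for $L\ge1$,
\begin{align}\label{eq_tail}
\Big[\1_{\bT_Q}(\eta)\int_{\bT_Q^k}\1_{\{M\ge L^2\}}\Psi_Q\,d\mu\Big]\lesssim L^{-2\rho_0}.
\end{align}
This implies the lemma, since $\sum_{L=1,2,4,\dots}(1\wedge hL^2)^\beta L^{-2\rho_0}\lesssim r(h)$. Indeed, we have $\beta>\rho_0=\rho$, $\beta=\rho_0=\rho$ or $\rho_0>\beta=\rho$, according as $H<\frac34$, $H=\frac34$ or $H>\frac34$.

\smallskip
\emph{Step 1: the time integrals.} By the triangle inequality and symmetry, we may restrict $K_Q$ to $1=s_0>s_1>\dots>s_k>s_{k+1}=0$. For $0\le j\le k$, put
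\[
\tau_j=s_j-s_{j+1},\qquad\eta_j=\eta+\xi_1+\dots+\xi_j,\qquad E_j=1+|\eta_j|_Q^2.
\]
We may further restrict to $\tau_l\ge1/(k+1)$ for a fixed $l$. There,
\begin{align}\label{eq_maj}
K_Q\lesssim e^{-cE_l}\prod_{j\ne l}e^{-\tau_jE_j/4}\1_{\{\tau_j>0\}}.
\end{align}
Let $a_j=a$ if $j=1\le l$ or $j=k>l$, and let $a_j=a'$ otherwise. We claim that this piece contributes to $\Psi_Q$ at most
\begin{align}\label{eq_chain}
Ce^{-cE_l}\prod_{j\ne l}E_j^{-1}\prod_{j=1}^k(E_{j-1}+E_j)^{-a_j}.
\end{align}
For $H\le\frac12$, this follows by integrating the square of \eqref{eq_maj} and using $\langle|\xi_j|_Q\rangle^2\lesssim E_{j-1}+E_j$.

Let $H>\frac12$. On $[0,1]$ we may replace $|s_j-s_j'|^{2H-2}$ by the larger kernel $|s_j-s_j'|^{a_j-1}$, whose spectral density is a multiple of $|\lambda_j|^{-a_j}$. We then use \eqref{eq_maj}. Its right side is a function of $(s_{l+1},\dots,s_k)$ times a function of $(s_1,\dots,s_l)$. The two factors have the same form after the reflection $s\mapsto1-s$, so consider the first, assuming $l<k$.

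Its Fourier transform is $\prod_{j>l}(E_j/4-i\Lambda_j)^{-1}$, where $\Lambda_j=\lambda_{l+1}+\dots+\lambda_j$. Its squared norm is therefore a constant times
\[
\prod_{j>l}E_j^{-1}\ \bE\prod_{j>l}|\Lambda_j-\Lambda_{j-1}|^{-a_j},
\]
where now $\Lambda_l=0$ and $\Lambda_{l+1},\dots,\Lambda_k$ are independent Cauchy variables with scales $E_j/4$. Choose conjugate exponents $q_1,q_2$ with $q_1a<1$ and $q_2a'<1$. Apply H\"older's inequality, with $q_1$ for the factors with $j\equiv k$ modulo $2$, and $q_2$ for the others. Within each group the factors are independent. Also, $\Lambda_j-\Lambda_{j-1}$ is Cauchy with scale $(E_{j-1}+E_j)/4$, or $E_j/4$ if $j=l+1$. Thus the expectation is at most
\[
CE_{l+1}^{-a_{l+1}}\prod_{j>l+1}(E_{j-1}+E_j)^{-a_j}.
\]
Since $E_l+E_{l+1}\le2E_lE_{l+1}$, we obtain \eqref{eq_chain} after decreasing $c$.

\smallskip
\emph{Step 2: the frequency integrals.} Let $R_j\in\{1,2,4,\dots\}$ satisfy $R_j\le E_j^{1/2}<2R_j$. Given $\eta_{j-1}$, the set of $\xi_j\in\bT_Q$ compatible with a value of $R_j$ has length at most $4R_j$. On this set,
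\[
R_{j-1}-2R_j\le|\xi_j|\le4(R_{j-1}\vee R_j).
\]
Its $\mu$-measure is therefore $O(R_j(R_{j-1}\vee R_j)^{1-2H_*})$. This is immediate if $H_*\le\frac12$ or $R_{j-1}>8R_j$. In the remaining case, use that the integral of $|\xi|^{1-2H_*}$ over a set of length $4R_j$ is $O(R_j^{2-2H_*})$.

Integrating successively in $\xi_k,\dots,\xi_1$, we see that fixed values $R_0,\dots,R_k$ contribute at most $CR_0^{-1}\mathcal S$, where
\[
\mathcal S=R_l^2e^{-cR_l^2}\prod_{j=0}^kR_j^{-1}\prod_{j=1}^k(R_{j-1}\vee R_j)^{\gamma_j},\qquad\gamma_j=1-2H_*-2a_j.
\]
The set of $\eta\in\bT_Q$ with a given $R_0$ has length at most $4R_0$, and $M\lesssim\max_jR_j^2$. So \eqref{eq_tail} follows if, for each $i$, the sum of $\mathcal S$ over all dyadic values with $R_i\ge L$ is $O(L^{-2\rho_0})$.

If $\theta\le\frac12$, then $H<\frac34$ and $\gamma_j=1-2\theta\ge0$. Bounding each maximum by a product gives $\mathcal S\lesssim\prod_jR_j^{1-4\theta}$. The claim follows, since $1-4\theta=-2\rho_0<0$.

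If $\theta>\frac12$, then every $\gamma_j$ is negative. Bound the maxima involving $R_i$ from below by $R_i$, and the others from below by $1$. The sums over $R_j$ for $j\ne i$ converge. If $i=l$, the sum over $R_i$ has Gaussian decay. Otherwise, $R_i$ carries the power $-2(H_*+a)$ when $i\in\{0,k\}$, and a power at most $1-4(H_*+a')$ when $0<i<k$. Both are at most $-2\rho_0$, which proves \eqref{eq_tail}.
\end{proof}

\subsection{Summation over all chaoses}\label{ss_sum}

\begin{proof}[Proof of Proposition \ref{prop_main}]
We now allow every mesh $h>0$. Let
\[
D(\eta)=\begin{pmatrix}1&-1\\0&w_h(\eta)^{1/2}\end{pmatrix},\qquad\bb(\eta)=r(h)^{-\frac12}D(\eta)\binom{\1_{\bT_P}(\eta)}1,
\]
and define the matrix of kernels $\bA^I_k(\eta)=D(\eta')\operatorname{diag}(G_k^I,F_k^I)D(\eta)^{-1}$. Explicitly,
\[
\bA_k^I=\begin{pmatrix}G_k^I&(G_k^I-F_k^I)\,w_h(\eta)^{-1/2}\\0&F_k^I\,w_h(\eta')^{1/2}w_h(\eta)^{-1/2}\end{pmatrix},\qquad
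\bA_k^I\bb=r(h)^{-\frac12}\binom{\1_{\bT_P}G_k^I-F_k^I}{w_h(\eta')^{1/2}F_k^I}.
\]
The squared norm of a matrix or vector is the sum of the squared norms of its entries. Put
\[
\alpha_k(I)\coloneqq\frac1{k!}\sup_{h,\nu}\Big(\sup_\eta\|\bA_k^I(\eta)\|^2+\int_\bR\|\bA_k^I(\eta)\bb(\eta)\|^2d\eta\Big),\qquad\alpha_k\coloneqq\alpha_k([0,1]).
\]
Since $w_h(0)=r(h)$, it suffices to show that $\sum_k\alpha_k(I)y^k<\infty$ for all $y$.

\smallskip
\emph{Step 1: each $\alpha_k$ is finite.} For $h\le1$, this follows from Lemma \ref{lmm_fixed} and two observations. First, $\|G_k(\eta)\|$ is $P$-periodic in $\eta$, because $X_1-X_0$ lies in a single coset of $2\sqrt h\bZ$. It is therefore bounded on $\bR$. Second, $w_h(\eta)\ge1$ outside $\bT_P$, which controls the upper right entry there.

For $h>1$, we have $1\le w_h\le2$ and $P\le\pi$. The clock takes at most two values on $[0,1]$, and $\int_\bR\sinc^2(\sqrt h\xi)\mu(d\xi)\le1$. Hence $\|G_k(\eta)\|\le2^k$. The terms in $F_k$ are bounded by Lemmas \ref{lmm_time} and \ref{lmm_freq}.

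\smallskip
\emph{Step 2: scaling.} Let $I$ have length $\ell$. Diffusive scaling maps $I$ to $[0,1]$, the mesh $h$ to $h/\ell$, and frequencies $\eta$ to $\sqrt\ell\eta$. It maps clocks to clocks and $\bT_P$ to the corresponding interval for the new mesh. A squared norm of order $k$ on $I$ equals $\ell^{2Hk}\ell^{(H_*-1)k}=\ell^{k\theta}$ times the rescaled one. The ratios $r(h/\ell)/r(h)$ and $w_{h/\ell}(\sqrt\ell\eta)/w_h(\eta)$ are bounded above and below in terms of $\ell$. Hence
\begin{align}\label{eq_scale}
\alpha_k(I)\le C_\ell\,\ell^{k\theta}\alpha_k,
\end{align}
where $C_\ell$ does not depend on $k$.

\smallskip
\emph{Step 3: the recursion.} Take the blocks $I_1,\dots,I_N$ of Lemma \ref{lmm_block}. Suppose that $s_j\in I_i$ for $j\in J_i$, where $J_1,\dots,J_N$ partition $\{1,\dots,k\}$ and $|J_i|=k_i$. Put
\[
\eta^{(i)}=\eta+\sum_{j\in J_{i+1}\cup\dots\cup J_N}\xi_j.
\]
By independence of increments, $F_k^{[0,1]}$ and $G_k^{[0,1]}$ factorise over the blocks, with the frequency $\eta^{(i)}$ in block $i$. The intermediate matrices $D$ cancel, so
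\[
\bA_k^{[0,1]}(\eta;s,\xi)=\bA_{k_1}^{I_1}(\eta^{(1)};s_{J_1},\xi_{J_1})\cdots\bA_{k_N}^{I_N}(\eta^{(N)};s_{J_N},\xi_{J_N}).
\]
For fixed $\xi$, the time norm of this product is at most the product of the time norms. Integrate its square over $\xi_{J_1},\dots,\xi_{J_N}$ in this order, bounding each factor by the supremum over its frequency argument. For $\bA_k\bb$, do the same for the first $N-1$ factors, and integrate the last one over $\eta=\eta^{(N)}$ as well.

There are $k!/\prod_ik_i!$ partitions with given sizes. Lemma \ref{lmm_block} and \eqref{eq_scale} therefore give
\[
\alpha_k\le C_N\big(\kappa_NN^{-\theta}\big)^k\sum_{k_1+\dots+k_N=k}\alpha_{k_1}\cdots\alpha_{k_N}.
\]
Now $\kappa_NN^{-\theta}\le CN^{-(H_*\wedge\theta)}$, which is less than one for a large fixed $N$. Lemma \ref{lmm_seq} and \eqref{eq_scale} finish the proof.
\end{proof}

\section{\eqref{pam} with delta initial condition}\label{sec_delta}

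Let $u(t,x;z)$ be the solution with $u(0,\cdot)=\delta_z$. For $z\in x_0+\sqrt h(2\bZ+m)$, define
\[
u_h(m,n;z)\coloneqq\frac1{2\sqrt h}\bE^S\Big[\1_{\{x_n+\sqrt hS_m=z\}}\wick(Z_h(m,n))\Big].
\]
The random walk bridge scheme of \cite[Section 4]{XZ} corresponds to $z=\frac12\sqrt h$ for even $m$ and $z=\frac32\sqrt h$ for odd $m$. Let $U_h(t,x;z)$ be the bilinear interpolation in $(x,z)$ of the values $u_h(\lfloor t/h\rfloor,n;z)$, placed at the points $(x_n,z)$.

\begin{theorem}\label{thm_delta}
Let $H,H_*\in(0,1)$ satisfy $2H+H_*>\frac54$. For $t>0$, $x,z\in\bR$ and $p\ge2$, the inequalities \eqref{eq_main} hold for $u(t,x;z)$ and $U_h(t,x;z)$. The constant $C$ does not depend on $x$ or $z$, while $c$ and $h_0$ may depend on $x-z$.
\end{theorem}

\begin{proof}[Proof of solvability and of the upper bound]
Use the clock and the notation $\phi,\phi_0,g,g'$ from the flat case, now including the weight $(2\sqrt h)^{-1}\1_{\{x+X_t=z\}}$ in the expectations. By Fourier inversion, the kernels \eqref{eq_fdelta}, and the kernels $g_k'$ at a node $(x,z)$, are
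\[
f_k=\frac1{2\pi}\int_\bR e^{ix\eta'-iz\eta}F_k^{[0,t]}(\eta)d\eta,\qquad g_k'=\frac1{2\pi}\int_{\bT_P}e^{ix\eta'-iz\eta}G_k^{[0,t]}(\eta)d\eta.
\]
The last integrand is $P$-periodic in $\eta$.

We split these kernels at time $t/2$. For families of kernels $\mathsf A(\eta)$ and $\mathsf B(\eta)$ on $[0,t/2]$, define
\[
(\mathsf A\star\mathsf B)_k(s,\xi)=\frac1{2\pi}\sum_J\int_\bR\mathsf A_{|J|}(\eta;s_J,\xi_J)\,\mathsf B_{k-|J|}(-\eta;t-s_{J^c},\xi_{J^c})\,d\eta.
\]
With $\overline\cN_y(\mathsf A)=\int_\bR\cN_y(\mathsf A(\eta))d\eta$, the Minkowski and Cauchy-Schwarz inequalities give
\begin{align}\label{eq_star}
\cN_y(\mathsf A\star\mathsf B)\le\overline\cN_{2y}(\mathsf A)\,\overline\cN_{2y}(\mathsf B).
\end{align}
Put
\[
\mathsf F^x(\eta)=e^{ix\eta'}F^{[0,t/2]}(\eta),\qquad\mathsf G^x(\eta)=\1_{\bT_P}(\eta)e^{ix\eta'}G^{[0,t/2]}(\eta),
\]
and let $\check{\mathsf G}^x$ be defined like $\mathsf G^x$, but with the reversed clock $-\nu(t-\cdot)$. Then
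\[
f=\mathsf F^x\star\mathsf F^z,\qquad g'=\mathsf G^x\star\check{\mathsf G}^z.
\]
To see this, let $J=\{j\colon s_j<t/2\}$, factorise over the two halves of $[0,t]$, and take $\eta+\sum_{j\notin J}\xi_j$ as the new integration variable. In the discrete case, periodicity lets us keep the domain $\bT_P$. Finally, reverse time in the second half.

By \eqref{eq_p2}, $\overline\cN_y(\mathsf F^x)$, $\overline\cN_y(\mathsf G^x)$ and $\overline\cN_y(\check{\mathsf G}^z)$ are bounded for every $y$. With \eqref{eq_star}, this proves solvability and finiteness of all moments. It also shows that \eqref{eq_sliver} remains valid, so we may replace $g$ by $g'$.

The bilinear interpolation of $g'$ is the $\star$-product of the linear interpolations of $\mathsf G^x$ and $\check{\mathsf G}^z$. By \eqref{eq_p2} and \eqref{eq_interp}, these differ from $\mathsf F^x$ and $\mathsf F^z$ by $O(r(h))$ in $\overline\cN_{2y}$. Applying \eqref{eq_star} to the two resulting differences, with $y=p-1$, gives the upper bound.
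\end{proof}

\section{Lower bounds}\label{sec_lower}

We treat both initial conditions together, for arbitrary $H,H_*\in(0,1)$. The kernels \eqref{eq_fflat} and \eqref{eq_fdelta} have the form
\[
f_k(s,\xi)=\varrho\,\bE\exp\Big(i\sum_j\xi_j(x+vs_j+B^\circ_{s_j})\Big).
\]
In the flat case, $\varrho=1$, $v=0$ and $B^\circ=B$. In the delta case, $\varrho=p_t(x-z)$, $v=(z-x)/t$, and $B^\circ$ is a centred Brownian bridge on $[0,t]$. In this section, constants may depend on $t$, $\varrho$ and $v$. Write
\[
\mathcal D_Pf_k(s,\xi)\coloneqq(\xi_1+P)f_k(s,\xi_1+P,\xi_2,\dots,\xi_k)-\xi_1f_k(s,\xi).
\]

\begin{lemma}\label{lmm_low}
There are $\epsilon\in(0,1)$ and $\xi_0>0$ such that the following hold for all large $P$.
\begin{enumerate}
\item If $\xi_0\le\xi\le\epsilon P$, then $\|\mathcal D_Pf_1(\cdot,\xi)\|_\cH^2\gtrsim\xi^{2-4H}$.
\item If $P\le\xi_1\le2P$ and $|\xi_1+\xi_2|\le\epsilon$, then
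\[
\|f_2(\cdot,\xi)\|_\cH^2\gtrsim P^{2-8H},\qquad\|\mathcal D_Pf_2(\cdot,\xi)\|_\cH^2\gtrsim P^{4-8H}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of necessity in Theorem \ref{thm_solv}]
The region in part (2) has $\mu$-measure comparable to $P^{3-4H_*}$. Summing over large dyadic $P$, we get $\|f_2\|^2\gtrsim\sum_PP^{5-8H-4H_*}$. This series diverges if $2H+H_*\le\frac54$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm_flat} and \ref{thm_delta}]
Let $\mathfrak V$ be the closed span of the indicators of the rectangles $[0,s]\times[2n\sqrt h,2(n+1)\sqrt h)$, read in reversed time. The infimum in \eqref{eq_main} is attained by the conditional expectation, and equals
\[
\sum_k\dist(f_k,\mathfrak V^{\otimes k})^2/k!.
\]
For each of these indicators, $\xi$ times the spatial Fourier transform is $P$-periodic in $\xi$. Thus $\mathcal D_Pg=0$ almost everywhere for every $g\in\mathfrak V^{\otimes k}$, and $\mathcal D_Pf_k=\mathcal D_P(f_k-g)$. Since $\xi_1^2\lesssim P^{1+2H_*}\xi_1^{1-2H_*}$ on $(0,3P]$, it follows that
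\[
\dist(f_k,\mathfrak V^{\otimes k})^2\gtrsim P^{-1-2H_*}\int\!\!\int_0^{2P}\|\mathcal D_Pf_k(\cdot,\xi)\|_\cH^2\,d\xi_1\,\mu(d\xi_2\cdots d\xi_k),\qquad k=1,2.
\]
For $k=1$, Lemma \ref{lmm_low} bounds the right side from below by a constant times
\[
P^{-1-2H_*}\int_{\xi_0}^{\epsilon P}\xi^{2-4H}d\xi\gtrsim\begin{cases}h^\theta,&H<\frac34,\\ h^{H_*+\frac12}\log(e/h),&H=\frac34,\\ h^{H_*+\frac12},&H>\frac34.\end{cases}
\]
For $k=2$, it gives the lower bound
\[
P^{-1-2H_*}P^{4-8H}P^{2-2H_*}=P^{5-8H-4H_*}\gtrsim h^{2\theta-\frac12}.
\]
The larger of the two bounds is comparable to $r(h)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lmm_low}]
Fix a smooth $\psi\ge0$ supported in $[1,2]$, with integral one.

(1) Let $\psi_\xi(s)=\psi(\xi^2s)$, so that $\|\psi_\xi\|_{\cH'}^2=C\xi^{4H-4}$. For $\xi\ge\xi_0$, with $\xi_0$ large, we have $s/2\le\operatorname{Var}B_s^\circ\le s$ and $|\xi vs|\le1$ on the support of $\psi_\xi$. Hence, with $R=(\xi+P)/\xi$,
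\[
\Big|\int\xi f_1(s,\xi)\psi_\xi(s)ds\Big|\ge c\,\xi^{-1},\qquad\Big|\int(\xi+P)f_1(s,\xi+P)\psi_\xi(s)ds\Big|\le\varrho\,\xi^{-1}Re^{-R^2/4}.
\]
Since $R\ge1/\epsilon$, the second quantity is at most half of the first when $\epsilon$ is small. The claim follows from \eqref{eq_dual}.

(2) Let $\psi_0=\psi-\psi(\cdot-1)$. Let $\chi\ge0$ be smooth and supported in $[t/3,t/2]$, with integral one. We test against
\[
\Phi(s_1,s_2)=\chi(s_1)\,\psi_0\big(P^2(s_2-s_1)\big).
\]
Its Fourier transform is $P^{-2}\widehat\chi(\lambda_1+\lambda_2)\widehat\psi_0(\lambda_2/P^2)$, and
\[
\int|\widehat\chi(\lambda_1+\lambda_2)|^2|\lambda_1|^{2H-1}d\lambda_1\lesssim\langle\lambda_2\rangle^{2H-1}.
\]
Substituting $\lambda_2=P^2\lambda$, we find
\[
\|\Phi\|_{\cH'}^2\lesssim P^{8H-6}\int|\widehat\psi_0(\lambda)|^2|\lambda|^{2H-1}\big(1+|\lambda|^{2H-1}\big)d\lambda\lesssim P^{8H-6}.
\]
The integral converges at the origin because $\widehat\psi_0(0)=0$.

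On the support of $\Phi$, write $s_2=s_1+\tau/P^2$ with $\tau\in[1,3]$, and
\[
\xi_1B^\circ_{s_1}+\xi_2B^\circ_{s_2}=(\xi_1+\xi_2)B^\circ_{s_1}+\xi_2(B^\circ_{s_2}-B^\circ_{s_1}).
\]
This gives
\[
f_2(s,\xi)=\varrho\,e^{ix(\xi_1+\xi_2)}\big(e^{-b\tau}+O(\epsilon+P^{-1})\big),\qquad b=\xi_1^2/(2P^2)\in[\tfrac12,2].
\]
The integral $\int\psi_0(\tau)e^{-b\tau}d\tau=(1-e^{-b})\int\psi(\tau)e^{-b\tau}d\tau$ is bounded away from zero. Hence $|\int f_2(s,\xi)\Phi(s)ds|\gtrsim P^{-2}$ for small $\epsilon$ and large $P$.

If $\xi_1$ is replaced by $\xi_1+P$, the same decomposition shows that the variance is at least $cP^2$. So $|f_2(s,\xi_1+P,\xi_2)|\le\varrho e^{-cP^2/2}$ on the support of $\Phi$. Both claims now follow from \eqref{eq_dual}.
\end{proof}

\section{A consequence for directed polymers}\label{sec_poly}

The scheme is a Wick renormalised polymer partition function. This links it to the intermediate disorder limit of \cite{AKQ}, as explained in \cite[Section 5]{XZ}. Let
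\[
\Gamma_H(n)=\tfrac12\big(|n+1|^{2H}+|n-1|^{2H}-2|n|^{2H}\big).
\]
Let $\omega$ be a centred Gaussian field on $\{(j,n)\colon j+n\text{ even}\}$, independent of $S$, with covariance $\Gamma_H(j-j')\Gamma_{H_*}(\lfloor n/2\rfloor-\lfloor n'/2\rfloor)$. Define
\[
\mathcal Z_m\coloneqq\bE^S\Big[\wick\Big(2^{H_*-1}m^{-\theta/2}\sum_{j=1}^m\omega(j,S_j)\Big)\Big],
\]
where the variance in $\wick$ is taken with respect to $\omega$.

\begin{theorem}
Let $2H+H_*>\frac54$ and $p\ge2$, and let $u$ solve \eqref{pam} with a flat initial condition. The $p$-Wasserstein distance between the laws of $\mathcal Z_m$ and $u(1,0)$ is $O(r(1/m)^{1/2})$.
\end{theorem}

\begin{proof}
By self-similarity, $W_h(i,n)$ and $W_h(i',n')$ have covariance $4^{H_*-1}h^\theta\Gamma_H(i-i')\Gamma_{H_*}(n-n')$. So $\mathcal Z_m$ has the law of $u_h(m,0)=U_h(1,x_0)$, with $h=1/m$. By spatial stationarity, $u(1,x_0)$ has the law of $u(1,0)$. Now apply Theorem \ref{thm_flat}.
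\end{proof}

Our lower bounds concern approximation on the probability space of the noise. They do not exclude a faster rate in the Wasserstein distance.

\end{document}
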